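\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde O}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\title{On Dynamic Range Mode and Frequency Counting\\ in Compressed Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A range threshold query asks how many distinct elements occur at least $w$ times in a given range of a sequence. Logarithmically many such queries give the exact range mode, the smallest frequency in the range, or any other order statistic of the frequencies. For a sequence of length at most $n$, we design an index of $O(n^{1-\delta})$ bits, for a constant $\delta>0$, that supports these queries, insertions and deletions in $O(n^{0.632})$ time. It is Las Vegas, and a deterministic version takes $O(n^{0.643})$ worst-case time. The index can be attached to any dynamic representation of the sequence with polylogarithmic-time access, rank and select, including entropy-compressed ones. This gives the first linear-space structure for dynamic range mode that is polynomially faster than the $O(n^{2/3})$ solution of El-Zein et al.\ (ESA'18). It is also faster than the $O(n^{0.6524})$ solution of Gu et al.\ (ICALP'21), which occupies $O(n^{1.3262})$ words and is specific to the mode.

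With $O(n^{1.3})$ words of space, we reduce the time for all of these operations to $O(n^{0.584})$, or to $O(n^{0.591})$ deterministically.
\end{abstract}

\section{Introduction}

One of the first things to ask about a data set is how often its elements repeat, and the mode is the simplest summary of the answer. In the \emph{dynamic range mode} problem we maintain a sequence $c_1,c_2,\ldots$ under insertions and deletions at arbitrary positions. The sequence starts empty and its length never exceeds a known bound $n$. A query specifies a range $c_{a..b}=c_a,\ldots,c_b$ and asks for the position of a most frequent element in it. As is customary, we call the values of the elements \emph{colors}.

In linear space, the best known solution is that of El-Zein, He, Munro and Sandlund~\cite{ehms18}, with $O(n^{2/3})$ time per operation. There is evidence that combinatorial methods cannot lower this exponent~\cite{jx22}. Fast matrix multiplication has lowered it to $0.6560$~\cite{sx20} and then to $0.6524$~\cite{gpvx21}, but both of these structures have space bounds above $n^{1.32}$ words.

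Approximation is much cheaper. El-Zein, He, Munro, Nekrich and Sandlund~\cite{ehmns19} find a color whose frequency is within a factor $1+\eps$ of the maximum, with $O(\lg n)$ time per operation and linear space for constant $\eps$. For static sequences they need only $O(n/\eps)$ bits. Their work had two motivations: exact dynamic structures are slow, and one would like the structure for a query to be smaller than the data. In this paper we address both concerns for exact answers, and we use approximate frequencies as a tool for doing so.

We solve a more general problem. Given $a$, $b$ and an integer $w\ge1$, a \emph{range threshold query} asks for the number $C(w)$ of colors that occur at least $w$ times in $c_{a..b}$. These numbers describe the whole distribution of frequencies in the range.
\begin{itemize}
\item The $r$th largest frequency is the largest $w$ with $C(w)\ge r$. Taking $r=1$ gives the frequency of the mode, and taking $r=C(1)$ gives the smallest positive frequency.
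\item Exactly $C(w)-C(w+1)$ colors occur exactly $w$ times. This is the counting version of the range $k$-frequency problem of Greve et al.~\cite{gjlt10}.
\item As the right endpoint moves from $a$ to $b$, the answer increases precisely at the $w$th occurrence of a color. Binary search on this endpoint therefore reports each color of frequency at least $w$, and in particular a mode (cf.~\cite{sx20}).
\end{itemize}
Each of these tasks needs $O(\lg n)$ threshold queries per number or color returned, so every time bound that we state for threshold queries on a sequence applies to them as well.

\begin{table}[t]
\centering\small
\begin{tabular}{|c|c|c|c|c|}
\hline
Query Type & Time per Operation & Space in Words & Guarantee & Source\\
\hline
Mode & $\Ot(n^{3/4})$ & $O(n)$ & amortized, expected & \cite{cdlmw14}\\
Mode & $\Ot(n^{2/3})$ & $O(n^{4/3})$ & amortized, expected & \cite{cdlmw14}\\
Mode & $O(n^{2/3})$ & $O(n)$ & deterministic & \cite{ehms18}\\
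Mode & $O(n^{0.6560})$ & $O(n^{1.3280})$ & deterministic & \cite{sx20}\\
Mode & $O(n^{0.6524})$ & $O(n^{1.3262})$ & deterministic & \cite{gpvx21}\\
\hline
Mode, threshold & $O(n^{0.643})$ \ [$0.651$] & host $+\,O(n^{1-\delta})$ & deterministic & new\\
Mode, threshold & $O(n^{0.632})$ \ [$0.645$] & host $+\,O(n^{1-\delta})$ & Las Vegas & new\\
Mode, threshold & $O(n^{0.591})$ \ [$0.604$] & $O(n^{1.296})$ \ [$1.302$] & deterministic & new\\
Mode, threshold & $O(n^{0.584})$ \ [$0.599$] & $O(n^{1.292})$ \ [$1.300$] & Las Vegas & new\\
\hline
\end{tabular}
\caption{Exact Dynamic Range Mode Results. The host stores the sequence and needs at most $O(n)$ words. Exponents in brackets use only the matrix multiplication bounds of~\cite{lu18}, as do~\cite{sx20,gpvx21}. The notation $\Ot$ hides polylogarithmic factors in $n$.}
\label{table:results}
\end{table}

\subparagraph*{Our Results.}
A \emph{host} is any representation of the sequence that supports insertion, deletion, access, rank and select in polylogarithmic worst-case time. Here rank counts the occurrences of a color in a prefix, and select locates a given occurrence of a color. Balanced trees give a host of $O(n)$ words. For colors in $\{1,\ldots,\sigma\}$, Munro and Nekrich~\cite{mn15} give one of $nH_k+o(n\lg\sigma)$ bits, where $H_k$ is the empirical entropy of order $k=o(\log_\sigma n)$.

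Our main result (Theorem~\ref{thm:small}) is that $O(n^{1-\delta})$ bits on top of any host, including working memory, suffice to support updates and threshold queries in $O(n^{0.632})$ time, or in $O(n^{0.643})$ time deterministically. Thus the $n^{2/3}$ bound can be beaten in linear space, and even with an index that is polynomially smaller than the sequence. Our second result (Theorem~\ref{thm:fast}) uses more space, though still less than~\cite{sx20,gpvx21}, and takes $O(n^{0.584})$ time, or $O(n^{0.591})$ time deterministically. We do not determine the optimal exponent; the conditional lower bound on it remains $1/2$.

All of our update bounds, and the deterministic query bounds, hold in the worst case. The Las Vegas structures always answer correctly, and each query meets its time bound with high probability. Their answers do not depend on their random choices, so the operations may depend on earlier answers.

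The method is as follows. We maintain the frequencies in two inexpensive forms: each color's frequency up to an additive error, and the exact histogram of all frequencies modulo a number $p$. An identity for sums of rounded quotients turns these into an exact threshold count, once a small set of colors has been inspected individually. We inspect that set only when the query arrives. Consequently nothing that we store depends on which colors are currently the most frequent, and deletions are no harder than insertions. If colors of frequency about $f$ are allowed an error slightly above $\sqrt f$, both forms fit in sublinear space. For the faster structure, we write a query as a telescoping sum in which each term involves only the colors of one block.

Table~\ref{table:results} places these bounds beside the earlier ones, which we discuss next.

\section{Previous Work}

\subparagraph*{Static Range Mode.}
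Krizanc et al.~\cite{kms05} introduced the problem, along with the strategy of precomputing answers between block boundaries and scanning the two leftover ends of a query. Chan et al.~\cite{cdlmw14} obtained $O(\sqrt{n/\lg n})$ query time in linear space and gave a reduction from Boolean matrix multiplication. Approximate versions were studied by Bose et al.~\cite{bkmt05}, Greve et al.~\cite{gjlt10} and El-Zein et al.~\cite{ehmns19}. Vassilevska Williams and Xu~\cite{vx20} showed that structured min-plus products speed up batches of queries; see~\cite{gpvx21,durr23,dig26} for improvements.

\subparagraph*{Dynamic Range Mode.}
The first dynamic structures are due to Chan et al.~\cite{cdlmw14}. El-Zein et al.~\cite{ehms18} achieved $O(n^{2/3})$ worst-case time in linear space, and $\Ot(n^{2/3})$ time for least frequent element and $k$-frequency queries. Sandlund and Xu~\cite{sx20} went below $n^{2/3}$ for the mode by periodically rebuilding a structure for min-plus queries that can exclude recently changed colors. Gu et al.~\cite{gpvx21} refined this approach. In terms of the square matrix multiplication exponent $\omega$, their exponent is $(\omega+9)/(\omega+15)$, which exceeds $0.647$ even at $\omega=2$.

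The online matrix-vector conjecture~\cite{hkns15} rules out $O(n^{1/2-\eps})$ time per operation (see~\cite{sx20}). Jin and Xu~\cite{jx22} rule out $O(n^{2/3-\eps})$ time for combinatorial algorithms, assuming the combinatorial $4$-clique hypothesis.

The dynamic approximate structure of~\cite{ehmns19} represents each color by a sparse family of intervals between its occurrences and repairs this family lazily. Our Lemma~\ref{lem:labels} is an additive-error version of that idea, which also counts and lists the colors with a given estimate.

\subparagraph*{Algebraic Tools.}
Placing small integers in the exponents of matrix entries is a classical device~\cite{agm97}, and it is used in~\cite{sx20}. Chi et al.~\cite{cdxz22} compute monotone min-plus products by reducing these exponents modulo a random prime and subtracting the resulting false matches. Jin et al.~\cite{jpsx26} derandomized their result. Our use of primes comes from~\cite{cdxz22}. Collecting rank-one changes in a buffer and applying them with one rectangular product is a standard method in dynamic algebraic algorithms~\cite{di00,san04}.

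Let $\omega(\kappa)$ be the exponent of multiplying an $M\times M^\kappa$ matrix by an $M^\kappa\times M$ matrix in characteristic zero. It is convex in $\kappa$ and at least $\kappa+1$. Extending the bound $\omega\le 9/4$ of OpenAI~\cite{oai26}, Uzna\'nski~\cite{uzn26} (see also~\cite{abz26}) proved
\begin{equation}\label{eq:omega}
\omega(\kappa)\le 1+\kappa+\frac1{4\kappa}\qquad(\kappa\ge 1/2).
\end{equation}
Since these papers are recent preprints, we also evaluate our bounds using the values $\omega(1)<2.373$, $\omega(1.5)\le2.796537$, $\omega(1.75)\le3.021591$ and $\omega(2)\le3.251640$ given by Le Gall and Urrutia~\cite{lu18}.

\section{Exact Counts from Approximate Frequencies}
\label{sec:tools}

We begin with some conventions. We use a word RAM with $\Theta(\lg n)$-bit words, assume that a color fits in a word, and take $n$ to be sufficiently large.

It is convenient to work with an \emph{array} of $N$ cells, numbered $0,\ldots,N-1$, where $N$ is a power of two. Each cell is blank or holds a color. An \emph{update} fills a blank cell or erases a filled one. Let $P_c(x)$ be the number of occurrences of color $c$ in the cells $[0,x)$. Our structures do not store the array. They are notified of each update, and they may \emph{probe} for the content of a cell, for a value $P_c(x)$, or for the position of the $t$th occurrence of $c$. We charge one unit of time per probe. The following lemma accounts for the real cost.

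\begin{lemma}\label{lem:array}
Let $1\le L\le n$ be an integer. With $\Ot(n/L+L)$ words in addition to the host, we can deterministically simulate an array of $N=\Theta(n)$ cells whose filled cells spell the sequence. An insertion or deletion takes $\Ot(L)$ time and causes $\Ot(L)$ array updates. A probe, even between two of these updates, takes $\Ot(L)$ time. A position of the sequence is translated to its cell in $\Ot(1)$ time.
\end{lemma}

Throughout the paper, $\kappa\in[1,2]$ is a rational constant and $\gamma$ is a constant with
\[
\gamma>\omega(\kappa)-\kappa .
\]
In particular $\gamma>1$. We fix a prime $\pi$ with $2N<\pi\le4N$.

\begin{lemma}\label{lem:mm}
An $(M+1)\times\ceil{M^\kappa}$ matrix and a $\ceil{M^\kappa}\times(M+1)$ matrix can be multiplied modulo $\pi$ in $O(M^{\kappa+\gamma})$ time and $O(M^{\kappa+1})$ words.
\end{lemma}

Both lemmas follow from standard tools, and Appendix~\ref{app} contains their proofs. Initializing our structures consists of finding primes and clearing tables, which takes time near-linear in $n$ plus the space bound.

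We will twice need to keep an ordered set cut into consecutive pieces of between $L$ and $3L$ items, where a lone piece may be smaller. A piece that drops below $L$ items is merged with a neighbor, and a piece that has more than $3L$ items is then halved. This restores the invariant and changes $O(1)$ pieces per update. We call such a partition \emph{$L$-balanced}.

Let $M\le N^{1/(\kappa+1)}$ be a power of two. A \emph{grid} cuts the array into $M$ blocks at the boundaries $x_i=iN/M$, $0\le i\le M$. A \emph{mask} assigns a set $S_i$ of colors to each boundary. We use three masks. In the \emph{global} mask, every $S_i$ is the set of all colors present in the array. In the two \emph{local} masks, $S_i$ is the set of colors in the block that starts at $x_i$, or in the block that ends at $x_i$, respectively; it is empty if there is no such block. Given $i\le j$, we write
\[
v_c=P_c(x_j)-P_c(x_i).
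\]
A \emph{masked query} $(i,j,w)$ asks for the number of colors $c\in S_i$ with $v_c\ge w$. The local masks are needed only in Section~\ref{sec:fast}.

Finally, an \emph{$f$-array} is an array that at all times has at most $4N/f$ distinct colors, each occurring at most $f$ times.

\subparagraph*{Approximate Frequencies.}
The first component groups the colors by an estimate of $v_c$.

\begin{lemma}\label{lem:labels}
Consider an $f$-array, a grid, a mask and an integer $1\le\Delta\le f$. There is a deterministic structure that, for all $i\le j$, assigns to each $c\in S_i$ an integer \emph{label} $\lambda_c\in[-f,f]$ with
\[
|\Delta\lambda_c-v_c|\le5\Delta .
\]
Given $i$, $j$ and $\lambda$, it counts the colors of $S_i$ with label $\lambda$ in $\Ot(1)$ time, and lists them in $\Ot(1)$ time each. Its costs are
\begin{enumerate}
\item $\Ot(f^2/\Delta^3+f)$ update time and $\Ot(Nf/\Delta^2)$ words for the global mask, and
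\item $\Ot(f^2/\Delta^2)$ update time and $\Ot(Nf/\Delta)$ words for a local mask.
\end{enumerate}
\end{lemma}

\begin{proof}
Each color $c$ present in the array owns some disjoint intervals of left endpoints, which we call its \emph{rows} and keep in a search tree. For the global mask, the rows partition $[0,N]$ so that the induced partition of the occurrences of $c$ is $\Delta$-balanced. There are then at most $R=f/\Delta$ rows. For a local mask, the rows are the singletons $\{x_i\}$ with $c\in S_i$, and there are at most $R=f$ of them. In both cases $x_i$ lies in a row of $c$ if and only if $c\in S_i$, and an update creates and destroys $O(1)$ rows.

To \emph{build} a row $X$ with smallest point $x$, we use probes to find the $O(f/\Delta)$ nonempty intervals
\[
Y_t=\{y\in[0,N]:\floor{P_c(y)/\Delta}=t\}.
\]
We store each rectangle $X\times Y_t$ with color $c$ and label $t-\floor{P_c(x)/\Delta}$, discarding any older rectangles of $X$. A destroyed row loses its rectangles. The point $(x_i,x_j)$ thus lies in exactly one rectangle of each $c\in S_i$, and in no other rectangle. The label of that rectangle is $\lambda_c$.

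The rows of each color wait in a queue. A new row is built at once and placed at the back. In addition, after each update to $c$ we rebuild the first $\ceil{R/\Delta}$ rows of its queue (all of them, if there are fewer) and move them to the back. Hence fewer than $\Delta$ updates to $c$ have occurred since any row of $c$ was last built.

Suppose $x_i\in X$. When $X$ was built, $\Delta\lambda_c$ differed from $P_c(x_j)-P_c(x)$ by less than $\Delta$. Since then, $P_c(x_j)-P_c(x)$ has changed by less than $\Delta$. Finally, $0\le P_c(x_i)-P_c(x)\le3\Delta$. Adding the three errors gives the claimed accuracy.

We store a rectangle by cutting it into $O(\lg^2N)$ products of dyadic intervals. A search tree, keyed by such a product and a label, holds a doubly linked list of colors and its length; empty lists are removed. A point lies in $O(\lg^2N)$ dyadic products, which gives the bounds for counting and listing. Each rectangle costs $\Ot(1)$ time and space.

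An update handles $O(R/\Delta+1)$ rows of $O(f/\Delta)$ rectangles each. The total number of rows is $O((N/f)(f/\Delta))$ for the global mask and at most $N$ for a local mask. The stated costs follow.
\end{proof}

\subparagraph*{Frequencies Modulo $p$.}
The second component is exact, but it records only residues and does not identify colors. All moduli share one buffer, which is important for the space bound.

\begin{lemma}\label{lem:residues}
Consider an array in which each color occurs at most $f$ times, a grid with $M$ blocks, and a mask. Let $\Pi$ be a nonempty set of integers in $[2,N]$ with sum $\Lambda$. There is a deterministic structure of $\Ot(\Lambda M^2+M^{\kappa+1}+Mf)$ words that, given $i\le j$ and $p\in\Pi$, returns
\[
V=\sum_{c\in S_i}v_c
\qquad\text{and}\qquad
D_r=\bigl|\{c\in S_i: v_c\equiv r \pmod p\}\bigr|\quad(0\le r<p)
\]
in $\Ot(p+M^\kappa)$ time. Its update time is $\Ot(\Lambda M^\gamma+f)$. For the global mask, the update time can instead be made $\Ot\bigl(f^2+M+(\Lambda+|\Pi|f)M^{2-\kappa}\bigr)$.
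\end{lemma}

\begin{proof}
To obtain $V$, we store for each boundary $i$ and each block the number of cells of that block whose color is in $S_i$. A query adds at most $M$ of these counters. For the global mask the counters do not depend on $i$, and we keep one copy. For a local mask, an updated color belongs to at most $f$ sets $S_i$ and enters or leaves at most one. Only $O(f)$ counters change, and we find them by enumerating the occurrences of the color.

For the numbers $D_r$, let $z$ be a formal variable. Associate with color $c$ the vectors $\alpha_c$ and $\beta_c$ given by
\[
\alpha_c[i]=\begin{cases}z^{-P_c(x_i)}&\text{if }c\in S_i,\\0&\text{otherwise,}\end{cases}
\qquad\qquad \beta_c[j]=z^{P_c(x_j)},
\]
and let $U=\sum_c\alpha_c\beta_c^{\mathsf T}$. Then $U[i,j]\equiv\sum_rD_rz^r\pmod{z^p-1}$. An update to $c$ changes $U$ by at most two \emph{terms}: the old matrix $\alpha_c\beta_c^{\mathsf T}$ with a minus sign, and the new one with a plus sign. We omit a term that is zero. A term is stored as its sign, its $M+1$ prefix counts and its $M+1$ mask bits, and it is computed with $O(M)$ probes. This description does not depend on $p$.

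Let $B=\ceil{M^\kappa}$. We keep an \emph{open} and a \emph{frozen} buffer of at most $B$ terms each, and for each $p\in\Pi$ a matrix $G_p$ of polynomials of degree less than $p$. The invariant is that $G_p$ plus the terms in both buffers equals $U$ modulo $z^p-1$. A query reads $G_p[i,j]$ and adds the contribution of each buffered term in constant time.

New terms go into the open buffer. While it fills, we compute in separate memory the matrices $G_p'$ obtained by adding the frozen terms to $G_p$. We call this computation a \emph{flush}, and each new term performs a $1/B$ fraction of its worst-case number of steps. When the open buffer is full, the matrices $G'_p$ replace the $G_p$, the frozen terms are dropped, and the buffers exchange roles. It remains to implement a flush, which we do in two ways.

\emph{Flushing by multiplication.} We treat the moduli one at a time. Reduce all exponents to the range $[0,p)$. The sum of the frozen terms is now the product of an $(M+1)\times B$ and a $B\times(M+1)$ matrix whose entries are signed monomials or zero. Each entry of the product has degree at most $2p-2$ and coefficients in $[-B,B]$. Since $B,p\le N$, it suffices to compute it modulo $\pi$, and there are $2p-1$ distinct evaluation points modulo $\pi$. For one point after another, we evaluate both matrices, apply Lemma~\ref{lem:mm}, and keep only the result. We then interpolate each entry in $\Ot(p)$ time~\cite{vzgg13}, reduce it modulo $z^p-1$, and add the entry of $G_p$. The flush takes $\Ot(\Lambda M^{\kappa+\gamma})$ time and $\Ot(\Lambda M^2+M^{\kappa+1})$ words.

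\emph{Flushing by a sweep (global mask).} A term now consists of a sign and a function $P:\{0,\ldots,M\}\to\{0,\ldots,f\}$ that is constant on each of at most $f+1$ intervals. We visit $i=0,\ldots,M$ in order. We keep a table $E$ of $O(Mf)$ integers such that $\sum_{j'\le j}E[j',v]$ is the signed number of frozen terms with $P(j)-P(i)=v$, for $-f\le v\le f$. A term contributes to two entries of $E$ for each of its intervals. These contributions move only when $P(i)$ changes, which happens at most $f$ times. Maintaining $E$ thus costs $O(f^2+M)$ per term over the whole sweep. For each $i$ we take the prefix sums of $E$ and add them into row $i$ of a copy of every $G_p$, in $O(|\Pi|Mf)$ time. The flush takes $O\bigl(B(f^2+M)+(\Lambda+|\Pi|f)M^2\bigr)$ time and stays within the stated space.

Dividing the flush times by $B$ gives the two update bounds.
\end{proof}

\subparagraph*{Recovering the Exact Count.}
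The labels decide the comparison $v_c\ge w$ for every color whose frequency is far from $w$. The difficulty is that almost all colors may have frequency close to $w$. We count those colors together, without listing them.

From now on a constant $d\in\{1,2\}$ selects the variant: $d=1$ is Las Vegas and $d=2$ is deterministic. For $d=1$, query time bounds hold with probability $1-N^{-e}$, where $e$ is any desired constant.

\begin{lemma}\label{lem:decode}
Consider an $f$-array, a grid with $M$ blocks, a mask, and integers $1\le\Delta\le f$ and $\rho\ge1$ with $\rho f\le\sqrt N$. We can choose $\Pi$ with $|\Pi|=\Ot(\rho^{d-1})$ and sum $\Ot(\rho^d\Delta)$ so that the structures of Lemmas~\ref{lem:labels} and~\ref{lem:residues} answer a masked query $(i,j,w)$ exactly in time
\[
\Ot\bigl(|S_i|/\rho+\rho f+M^\kappa\bigr).
\]
\end{lemma}

\begin{proof}
Let $Q$ consist of the $\rho$ smallest primes that are at least $11$. Each of them is $\Ot(\rho)$. The moduli are numbers $p=q\Delta$ with $q\in Q$, so $p=\Ot(\rho f)$ and in particular $p\le N$. For $d=2$ we use every $q\in Q$. For $d=1$ we use $\Theta(\lg N)$ independent uniform samples from $Q$.

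We may assume $w\le f$, as otherwise the answer is $0$. Fix a modulus $p=q\Delta$. For a label $\lambda$, let
\[
I_\lambda=[\Delta\lambda-w-5\Delta,\ \Delta\lambda-w+5\Delta].
\]
Every color $c$ with label $\lambda$ has $v_c-w\in I_\lambda$. We distinguish three kinds of labels, and we use the same names for their colors.
\begin{enumerate}
\item The label is \emph{safe} if $I_\lambda$ contains no multiple of $p$. Then $\floor{(v_c-w)/p}=\floor{(\Delta\lambda-w)/p}$, and $v_c\ge w$ holds exactly when this quotient is nonnegative.
\item The label is \emph{near} if $0\in I_\lambda$. Then $|v_c-w|\le10\Delta<p$. Hence $\floor{(v_c-w)/p}$ is $0$ if $v_c\ge w$, and $-1$ otherwise.
\item All other labels are \emph{doubtful}.
\end{enumerate}
We count the colors of each of the $2f+1$ labels. We list the doubtful colors and find their values $v_c$ by probing. At this point we know how many safe and doubtful colors satisfy $v_c\ge w$. We also know the sum $Z'$ of $\floor{(v_c-w)/p}$ over all safe and doubtful colors.

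The same sum over all of $S_i$ can be computed from Lemma~\ref{lem:residues}, because
\begin{equation}\label{eq:floor}
Z:=\sum_{c\in S_i}\Bigl\lfloor\frac{v_c-w}{p}\Bigr\rfloor
=\frac1p\Bigl(V-w|S_i|-\sum_{r=0}^{p-1}D_r\cdot\bigl((r-w)\bmod p\bigr)\Bigr)
\end{equation}
and $|S_i|=\sum_rD_r$. By case 2, exactly $Z'-Z$ near colors have $v_c<w$. Since we know the number of near colors, this completes the answer. It is correct for every choice of $p$.

It remains to choose a modulus with few doubtful colors. Whether a label is near does not depend on $p$. A label $\lambda$ that is not near is doubtful for $q\Delta$ only if $q$ divides an integer $t$ with $t\Delta\in I_\lambda$. There are at most $11$ such integers $t$, and each satisfies $1\le|t|\le2f+5$. Thus a color is doubtful for at most $11\lg(2f+5)$ primes of $Q$. The average number of doubtful colors over $q\in Q$ is therefore at most
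\[
11\lg(2f+5)\,|S_i|/\rho .
\]
For $d=2$, some modulus meets this bound. For $d=1$, the labels are independent of the sampled primes. By Markov's inequality each sample meets twice this bound with probability at least $1/2$, so with high probability some sample does. From the label counts we find the modulus with the fewest doubtful colors in $\Ot(|\Pi|f)=\Ot(\rho f)$ time, and we run the procedure above for that modulus only.
\end{proof}

\section{Dynamic Range Mode in Compressed Space}
\label{sec:small}

Let $m\le N^{1/(\kappa+1)}$ be a power of two and let $T=N/m$, so that $m^\kappa\le T$. We aim for $\Ot(T)$ time per array operation. A threshold query on the cells $[a,b)$ is \emph{aligned} if $a$ and $b$ are multiples of $T$.

We would like to treat colors of similar total frequency together. However, moving a whole color from one group to another would be too slow for a worst-case bound. We therefore let a color enter each group gradually, and we arrange for its incomplete copies to cancel.

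\begin{lemma}\label{lem:split}
Let $f_0\le m$ be a power of two. With $\Ot(T)$ additional time and $O(T)$ words, a threshold query on an array $A$ reduces to at most one aligned query on each of the following derived arrays:
\begin{itemize}
\item two arrays in which each color occurs at most $f_0$ times, and
\item two $f$-arrays for each power of two $f$ with $f_0<f\le m$.
\end{itemize}
An update to $A$ causes $O(1)$ updates to each derived array. Finding these updates, and probing a derived array, take $\Ot(1)$ time.
\end{lemma}

\begin{proof}
First shrink $[a,b)$ to the union, possibly empty, of the length-$T$ grid blocks that it contains. At most $2T$ cells are removed, and only their colors can be counted differently in the two ranges. We collect these colors, remove duplicates, and compute the correction by probing. From now on we fix an aligned query.

Let $\varphi_c=P_c(N)$. Consider a function $h$ on the nonnegative integers with $0\le h(\varphi)\le\varphi$ and $h(\varphi+1)-h(\varphi)\in\{0,1,2\}$. Let $A^h$ be the array that keeps only the first $h(\varphi_c)$ occurrences of each color $c$, and let $C[h]$ be the answer to our query on $A^h$. The prefix counts of $A^h$ are $\min\{P_c(x),h(\varphi_c)\}$, so $A^h$ can be probed without being stored. An update to color $c$ can change $A^h$ only at the updated cell and at occurrences of $c$ whose rank is within $O(1)$ of $h(\varphi_c)$. We pass these $O(1)$ changes on one at a time, erasures first, and correct each probe for the changes still pending.

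Suppose two such functions $h$ and $h'$ agree on all $\varphi\ge f$. Then
\begin{equation}\label{eq:cap}
C[h]-C[h']=C[\min\{h,f\}]-C[\min\{h',f\}].
\end{equation}
Indeed, the cap has no effect on a color with $\varphi_c<f$, and a color with $\varphi_c\ge f$ contributes zero to both sides.

Define $h_f(\varphi)=\max\{0,\min\{\varphi,2\varphi-f\}\}$. This function is zero for $\varphi\le f/2$, and it agrees with the identity $\mathrm{id}$ for $\varphi\ge f$. The answer we want is
\[
C[\mathrm{id}]=\bigl(C[\mathrm{id}]-C[h_{f_0}]\bigr)+\sum_{f_0<f\le m}\bigl(C[h_{f/2}]-C[h_f]\bigr)+C[h_m],
\]
where $f$ runs over powers of two. By~\eqref{eq:cap}, we may cap the first difference at $f_0$ and the difference with index $f$ at $f$. The two arrays for index $f$ contain only colors with $\varphi_c>f/4$, so after capping they are $f$-arrays. This remains true between updates, because erasures come first. Finally, $C[h_m]$ involves only the fewer than $2T$ colors with $\varphi_c>m/2$. We keep these colors in a search tree and test each of them at query time.
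\end{proof}

\subparagraph*{Low Frequencies: Exact Histograms.}
For the two arrays with frequencies at most $f_0$, we apply Lemma~\ref{lem:residues} with $M=m$, the global mask, $\Pi=\{f_0+1\}$, and the sweep. Every $v_c$ equals its own residue, so an aligned query is answered by $\sum_{r\ge w}D_r$ in $\Ot(T)$ time. The costs are
\begin{equation}\label{eq:low}
\Ot(f_0^2+m+f_0m^{2-\kappa})\ \text{ update time}\qquad\text{and}\qquad \Ot(f_0m^2+m^{\kappa+1})\ \text{ words}.
\end{equation}
The space does not depend on the number of colors.

\subparagraph*{High Frequencies: Labels and Residues.}
On an $f$-array, an aligned query is a masked query for the global mask and the grid with $m$ blocks.

\begin{lemma}\label{lem:global}
Let $f\le m$ be a power of two, let $1\le\Delta\le f$ be an integer, and put $\Lambda=(m/f)^d\Delta$. Aligned queries on an $f$-array can be answered in $\Ot(T)$ time, using $\Ot(Nf/\Delta^2+\Lambda m^2+m^{\kappa+1})$ words and update time
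\[
\Ot\Bigl(f^2/\Delta^3+m+\min\bigl\{\Lambda m^\gamma,\ f^2+(\Lambda+m)m^{2-\kappa}\bigr\}\Bigr).
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:decode} with $M=m$ and $\rho=m/f$. Then $\rho f=m\le\sqrt N$ and $|S_i|/\rho\le4N/m=4T$. The moduli have sum $\Ot(\Lambda)$, and $|\Pi|f=\Ot(m)$. Add the costs in Lemmas~\ref{lem:labels} and~\ref{lem:residues}, using the cheaper flush.
\end{proof}

We now choose the parameters so that every component has sublinear size.

\begin{proposition}\label{prop:small}
Suppose that
\begin{equation}\label{eq:smallcond}
\kappa\ge\frac{4d+1}{2d+1}\qquad\text{and}\qquad\gamma\le\frac{(2d+3)\kappa}{4}-d .
\end{equation}
For every $\eps>0$ there are a $\delta>0$ and an index of $O(n^{1-\delta})$ bits that, together with any host, supports insertions, deletions and threshold queries in $O(n^{\kappa/(\kappa+1)+\eps})$ time.
\end{proposition}

\begin{proof}
Let $\eta=\min\{\eps/4,1/10\}$, and let $m$ be the largest power of two not exceeding $N^{1/(\kappa+1)-\eta}$. Then
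\[
T=O(N^{\kappa/(\kappa+1)+\eta}),\qquad m^{\kappa+1+\eta}\le N^{1-\eta},\qquad m^{\kappa+\eta}\le T .
\]
Note that $5/3\le\kappa\le2$. Apply Lemma~\ref{lem:split}, with $f_0$ the largest power of two not exceeding $m^{\kappa-1}$. By~\eqref{eq:low}, the low frequency arrays need $\Ot(m^\kappa)$ update time and $\Ot(m^{\kappa+1})$ words.

Now let $f>f_0$ be a power of two, so that $f>m^{\kappa-1}$. We use Lemma~\ref{lem:global} with $\Delta=\ceil{f^{1/2+\eta}}$. Then $f^2/\Delta^3\le m$, and
\[
Nf/\Delta^2\le Nf^{-2\eta}\le Nm^{-\eta},\qquad\qquad \Lambda=O(m^{d+\eta}f^{1/2-d}).
\]
The first condition in~\eqref{eq:smallcond} is equivalent to $d-(\kappa-1)(d-\frac12)\le\kappa-1$. Hence $\Lambda=O(m^{\kappa-1+\eta})$, and the space is $\Ot(Nm^{-\eta}+m^{\kappa+1+\eta})$.

For the update time there are two cases. If $f\le m^{\kappa/2}$, then
\[
f^2+(\Lambda+m)m^{2-\kappa}=O(m^\kappa+m^{1+\eta}+m^{3-\kappa})=O(m^\kappa).
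\]
If $f>m^{\kappa/2}$, then the second condition in~\eqref{eq:smallcond} gives
\[
\Lambda m^\gamma=O\bigl(m^{d-(2d-1)\kappa/4+\gamma+\eta}\bigr)=O(m^{\kappa+\eta}).
\]
There are $O(\lg N)$ derived arrays. Every array operation therefore takes $\Ot(T)$ time, and the total space is $\Ot(Nm^{-\eta}+N^{1-\eta}+T)=N^{1-\Omega(1)}$.

Finally, apply Lemma~\ref{lem:array} with $L=\ceil{n^\eta}$. This adds $\Ot(n^{1-\eta})$ words, and each operation on the sequence takes $\Ot(L^2T)=\Ot(n^{\kappa/(\kappa+1)+3\eta})$ time.
\end{proof}

\begin{table}[t]
\centering\small
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
& & \multicolumn{3}{c|}{Using~\eqref{eq:omega}} & \multicolumn{3}{c|}{Using~\cite{lu18} and convexity}\\
\cline{3-8}
& $d$ & $\kappa$ & $\gamma$ & $\kappa/(\kappa+1)$ & $\kappa$ & $\gamma$ & $\kappa/(\kappa+1)$\\
\hline
Proposition~\ref{prop:small} & 1 & 1.717 & 1.146 & $<0.632$ & 1.815 & 1.268 & $<0.645$\\
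Proposition~\ref{prop:small} & 2 & 1.8 & 1.15 & $<0.643$ & 1.865 & 1.263 & $<0.651$\\
\hline
Proposition~\ref{prop:fast} & 1 & 1.403 & 1.179 & $<0.584$ & 1.49 & 1.2985 & $<0.599$\\
Proposition~\ref{prop:fast} & 2 & 1.443 & 1.174 & $<0.591$ & 1.523 & 1.295 & $<0.604$\\
\hline
\end{tabular}
\caption{Parameter Choices. Each pair satisfies $\gamma>\omega(\kappa)-\kappa$ and the hypotheses of its proposition.}
\label{table:params}
\end{table}

Substituting the first two rows of Table~\ref{table:params} proves our main result. The exponents in the table are strict upper bounds, so they absorb $\eps$ and the $O(\lg n)$ threshold queries needed to find a mode.

\begin{theorem}\label{thm:small}
There are a constant $\delta>0$ and a Las Vegas index of $O(n^{1-\delta})$ bits that, together with any host, supports insertions, deletions, range threshold queries and exact range mode queries in $O(n^{0.632})$ time. There is also a deterministic index of $O(n^{1-\delta})$ bits with $O(n^{0.643})$ worst-case time per operation. In particular, both time bounds can be achieved in $O(n)$ words of total space.
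\end{theorem}

\section{Faster Dynamic Range Mode}
\label{sec:fast}

With more space we can use more accurate labels, and hence smaller moduli. The moduli of Lemma~\ref{lem:global} also carry the factor $\rho=m/f$, which is needed to reduce about $N/f$ colors to about $T$ doubtful ones. We reduce the cost of this factor by using grids of many sizes. On a fine grid we consider only the few colors of one block, so $\rho$ can be small. On a coarse grid we need a larger $\rho$, but the matrices are smaller.

Let $\mu=\min\{d,\gamma\}$. Thus $d-\mu=0$ in the Las Vegas case, and $0\le d-\mu<1$ in the deterministic case.

\begin{lemma}\label{lem:local}
Let $f\le m$ be a power of two and let $1\le\Delta\le f$ be an integer. Aligned queries on an $f$-array can be answered in $\Ot(T)$ time, using $\Ot(Nf/\Delta+\Delta m^2+m^{\kappa+1})$ words and update time
\[
\Ot\bigl(f^2/\Delta^2+(m/f)^{d-\mu}\Delta m^\gamma\bigr).
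\]
\end{lemma}

\begin{proof}
For each $s=1,2,4,\ldots,m$, take the grid with $M=m/s$ blocks of length $sT$, and let $\rho=\min\{s,m/f\}$. We apply Lemma~\ref{lem:decode} to this grid with each of the two local masks, both for the array and for its mirror image. Since $|S_i|\le\min\{sT,4N/f\}\le4\rho T$ and $\rho f\le m$, a masked query takes $\Ot(T)$ time.

Consider a nonempty range $[x_i,x_j)$ on one of these grids. Removing its first block can affect only the colors of that block. The resulting decrease of the threshold count is therefore the answer to $(i,j,w)$ with the mask of the block starting at $x_i$, minus the answer to $(i+1,j,w)$ with the mask of the block ending at $x_{i+1}$. Using the mirror image, we can compute the effect of removing the last block in the same way.

To answer an aligned query $[a,b)$, we go through $s=1,2,4,\ldots$ and stop as soon as the range is empty. At the start of step $s$, both endpoints are multiples of $sT$. If $a$ is not a multiple of $2sT$, we remove the first block of length $sT$. If the range is still nonempty and $b$ is not a multiple of $2sT$, we remove the last block of length $sT$. A nonempty range at step $s=m$ must be $[0,N)$, and that step removes it. The answer is the sum of the $O(\lg m)$ decreases.

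The labels cost $\Ot(f^2/\Delta^2)$ update time and $\Ot(Nf/\Delta)$ words. Since $1\le\rho\le s$ and $\rho\le m/f$, we have
\[
\rho^d\Delta\,(m/s)^\gamma\le\rho^{d-\gamma}\Delta m^\gamma\le(m/f)^{d-\mu}\Delta m^\gamma
\qquad\text{and}\qquad
\rho^d\Delta\,(m/s)^2\le\Delta m^2 .
\]
These bound the terms $\Lambda M^\gamma$ and $\Lambda M^2$ of Lemma~\ref{lem:residues}, up to polylogarithmic factors. Its other terms are within the stated bounds because $f,M\le m$.
\end{proof}

The local masks give cheaper residues and the global mask gives cheaper labels. We use whichever is better for each $f$.

\begin{proposition}\label{prop:fast}
Suppose that $\kappa\ge4/3$ and
\begin{equation}\label{eq:fastcond}
\gamma+\frac{(d+2\mu)(2-\kappa)}{6\mu+2}\le\kappa .
\end{equation}
Then insertions, deletions and threshold queries can be supported in $\Ot(n^{\kappa/(\kappa+1)})$ time, using $\Ot(n^{1+\kappa/(2\kappa+2)})$ words.
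\end{proposition}

\begin{proof}
Use a host of $O(n)$ words and Lemma~\ref{lem:array} with $L=1$. Let $m$ be the largest power of two not exceeding $N^{1/(\kappa+1)}$, so that $T=\Theta(m^\kappa)$. Apply Lemma~\ref{lem:split}, with $f_0$ the largest power of two not exceeding $m^{\kappa/2}$. It suffices to handle each derived array with $\Ot(m^\kappa)$ update time and $\Ot(Nm^{\kappa/2})$ words. For the low frequency arrays this follows from~\eqref{eq:low}, as $2-\kappa/2\le\kappa$ and $m^2\le N$.

For an $f$-array, write $f=m^{1-x}$, where $0\le x<1-\kappa/2$. Lemma~\ref{lem:global} with $\Delta=\ceil{(f^2/m^\kappa)^{1/3}}$ has update time $\Ot(m^\kappa+m^{u_1(x)})$, and Lemma~\ref{lem:local} with $\Delta=\ceil{(f^2/m^\kappa)^{1/2}}$ has update time $\Ot(m^\kappa+m^{u_2(x)})$, where
\[
u_1(x)=\gamma+dx+\frac{2-\kappa-2x}{3},\qquad\qquad
u_2(x)=\gamma+(d-\mu)x+\frac{2-\kappa-2x}{2}.
\]
The function $u_1$ is increasing and $u_2$ is decreasing. They meet at $x^*=(2-\kappa)/(6\mu+2)$, where their common value is the left side of~\eqref{eq:fastcond}. We use Lemma~\ref{lem:global} if $x\le x^*$, and Lemma~\ref{lem:local} otherwise. In both cases the update time is $\Ot(m^\kappa)$.

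It remains to bound the space. In the first case, $f>m^{\kappa/2}$ gives $f/\Delta^2\le m^{2\kappa/3}f^{-1/3}\le m^{\kappa/2}$. Also $\Lambda m^\gamma=O(m^\kappa)$ and $\gamma>1$, so $\Lambda m^2=O(m^{\kappa+1})=O(N)$. In the second case, $f/\Delta\le m^{\kappa/2}$ and $\Delta m^2=O(m^{3-\kappa/2})=O(N)$, because $\kappa\ge4/3$.
\end{proof}

The last two rows of Table~\ref{table:params} now give our second result.

\begin{theorem}\label{thm:fast}
There is a Las Vegas data structure of $O(n^{1.292})$ words that supports insertions, deletions, range threshold queries and exact range mode queries in $O(n^{0.584})$ time. There is also a deterministic data structure of $O(n^{1.296})$ words with $O(n^{0.591})$ worst-case time per operation.
\end{theorem}

\appendix

\section{Omitted Proofs}
\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:array}]
We use Willard's file maintenance algorithm~\cite{wil92}. It deterministically keeps up to $K$ items in order in $O(K)$ slots, using $O(K)$ words, with $O(\lg^2K)$ worst-case time and item moves per insertion or deletion.

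Maintain an $L$-balanced partition of the sequence into \emph{chunks}, storing only their sizes. Run Willard's algorithm on the $O(n/L)$ chunks. Slot $t$ represents the cells $[3Lt,3L(t+1))$, and a chunk in that slot fills a prefix of these cells. Pad the array with blanks to a power of two $N=\Theta(n)$. A complete binary tree of partial sums over the slots converts between cells and positions of the sequence in $O(\lg n)$ time. Between operations on the sequence, a probe thus reduces to one access, rank or select query on the host.

An insertion or deletion changes $O(1)$ chunks, and therefore changes the contents of $O(\lg^2n)$ slots. We first determine these slots, which requires only the chunk sizes and the position of the operation. We read their old contents, then update the host and the partial sums, and then read their new contents. The array updates are the erasures of the old contents followed by the writes of the new contents. There are $\Ot(L)$ of them.

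While these updates are being passed on, the current array differs from the final one only in the $\Ot(L)$ affected cells. We store both the current and the final contents of those cells. A cell or a value $P_c(x)$ is obtained from the final array and corrected by one scan of them. The $t$th occurrence of $c$ is found by binary search on $P_c$. Each probe takes $\Ot(L)$ time.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mm}]
Matrix multiplication exponents can be defined through bilinear algorithms, and they are invariant under field extension~\cite{bcs97,uzn26}. Since $\kappa$ is rational and $\kappa+\gamma>\omega(\kappa)$, there is an integer $a\ge2$ such that $a^\kappa$ is an integer and the product of an $a\times a^\kappa$ and an $a^\kappa\times a$ matrix has a bilinear algorithm over $\mathbb Q$ with at most $a^{\kappa+\gamma}$ multiplications. This algorithm has finitely many coefficients. For large $N$ their denominators are smaller than $\pi$, so it is valid modulo $\pi$.

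Let $M'=O(M)$ be the smallest power of $a$ that is at least $M+1$. Pad the matrices to dimensions $M'\times M'^\kappa$ and $M'^\kappa\times M'$, and apply the algorithm recursively. The running time satisfies $t(M')\le a^{\kappa+\gamma}\,t(M'/a)+O(M'^{\kappa+1})$. Since $\gamma>1$, this gives $t(M')=O(M^{\kappa+\gamma})$. We perform the recursive calls one after another and reuse their memory. The space used at successive depths then decreases geometrically, and it sums to $O(M^{\kappa+1})$ words.
\end{proof}

\end{document}
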